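\documentclass[12pt,fleqn]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newcommand{\con}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathfrak A}
\newcommand{\algb}{\mathfrak B}
\newcommand{\FF}{\mathcal F}
\newcommand{\NN}{\mathcal N}
\newcommand{\cube}{2^{\omega_1}}
\newcommand{\er}{\mathbb R}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\newcommand{\btu}{\bigtriangleup}
\newcommand{\add}{\operatorname{add}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\non}{\operatorname{non}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\sect}[1]{\bigskip\refstepcounter{section}
\begin{center}\sc\arabic{section}. #1\end{center}\nopagebreak}
\newenvironment{pf}{\noindent{\em Proof.}\ }{\hfill$\diamondsuit$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title{On Haydon's problem for the first uncountable cardinal}
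\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\thefootnote}{}
\footnotetext{2020 {\em Mathematics Subject Classification}: Primary 28C15, 03E17; Secondary 03E35, 46B26, 54D30.}
\footnotetext{{\em Key words and phrases:} Radon measure, Maharam type, Haydon's problem, Pe\l czy\'nski's conjecture, caliber.}

\begin{abstract}
We show that every compact space carrying a Radon measure of uncountable type
maps continuously onto $[0,1]^{\omega_1}$ if and only if the complement of any
$\omega_1$ null subsets of $\cube$ contains a compact set admitting such a map.
This condition is also equivalent to Pe\l czy\'nski's conjecture for $\omega_1$.
It follows from $\add(\NN)>\omega_1$, which therefore replaces Martin's axiom in
a theorem of Fremlin. We also prove that the necessary condition found by
Plebanek is not sufficient. The positive result is obtained by parameterizing
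the coordinates of $\cube$ by points of the Cantor set.
\end{abstract}

\sect{Introduction}

All compact spaces below are Hausdorff, and a measure on a compact space is a
Radon probability measure. Such a measure $\mu$ has {\em uncountable (Maharam)
type} if $L_1(\mu)$ is not separable. The basic example is the product measure
$\lambda$ on $\cube$; the words {\em null} and {\em conull} refer to $\lambda$
unless another measure is named. We call a compact space {\em large} if it can
be mapped continuously onto $[0,1]^{\omega_1}$. Measures lift along continuous
surjections, so every large space carries a measure of uncountable type. Our
subject is the converse:

\begin{itemize}
\item[(H)] {\em every compact space carrying a measure of uncountable type is large.}
\end{itemize}

This is the case $\kappa=\omega_1$ of Haydon's problem, which asks for which
cardinals $\kappa$ a measure of type $\kappa$ on $K$ yields a continuous
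surjection $K\to[0,1]^\kappa$. The problem is the topological form of
Pe\l czy\'nski's conjecture that a Banach space contains $\ell_1(\kappa)$
whenever its dual contains $L_1(2^\kappa)$; cf.\ \cite{Pe68}, \cite{Ha77}.

Haydon \cite{Ha77} proved the implication for regular $\kappa$ such that
$\tau^\omega<\kappa$ for all $\tau<\kappa$. Plebanek \cite{Pl97} found the exact
condition for every regular $\kappa\ge\omega_2$: the implication holds if and
only if $\kappa$ is a precaliber of measure algebras. This means that, for any
measure on a compact space, among $\kappa$ compact sets of positive measure
there are $\kappa$ with a common point. The cardinal $\omega_1$ behaves
differently, and the following is known about it.

\begin{enumerate}
\item[(1)] (H) fails under CH (Haydon \cite{Ha78}, Kunen \cite{Ku81}) and, more
generally, if $\cube$ is the union of $\omega_1$ null sets (Kunen and van Mill
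\cite{KM95}).
\item[(2)] (H) fails if the union of some $\omega_1$ null sets meets every
perfect subset of $\cube$. This can happen even when $\omega_1$ is a precaliber
of measure algebras (Plebanek \cite{Pl97}).
\item[(3)] (H) holds under MA$(\omega_1)$ (Fremlin \cite{Fr97}). Martin's axiom
for posets with Knaster's property is enough, see \cite[\S531]{Fr08}.
\end{enumerate}

Thus (H) is independent of ZFC. As far as we know, no exact condition for it has
been found, and it has remained open whether (2) describes the only obstruction.
Recent work such as \cite{KS} still relies on (3).

We settle this remaining case of the problem. Theorem \ref{main} shows, in ZFC,
that (H) is equivalent to the following property of the single measure
$\lambda$:

\begin{itemize}
\item[(N)] {\em the complement of the union of any $\omega_1$ null subsets of
$\cube$ contains a large compact set.}
\end{itemize}

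\noindent
Equivalently, in the precaliber property of $\lambda$ one has to replace a common
point by a large intersection.

We then locate this condition. Write $\NN$ for the ideal of Lebesgue null sets.
By Theorem \ref{addn}, (H) holds as soon as $\add(\NN)>\omega_1$, that is, as
soon as unions of $\omega_1$ Lebesgue null sets are null. This improves (3): the
hypothesis follows from Martin's axiom for $\sigma$-linked posets, and it does
not imply Martin's axiom even for $\sigma$-centered ones, see \cite{BJ95}. By
Theorem \ref{modelA}, no other cardinal of Cicho\'n's diagram can replace
$\add(\NN)$, and (H) can fail although the hypothesis of (2) is false. By
Theorem \ref{modelB}, the values of all the cardinals in that diagram do not
decide (H) in general.

Our approach bears some resemblance to the method of parameterized calibers of Marciszewski and
Plebanek \cite{MP12}. They needed only a countable part of the independent family
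provided by (3). They obtained it in ZFC by regarding the index set as a
separable metrizable space and selecting a dense-in-itself set of indices. In
section 3 we use a similar parameterization to select an uncountable set of indices,
namely the trace of a thin compact subset of the Cantor set. The idea of keeping a
finite set of coordinates free at a small cost in measure is Fremlin's
\cite{Fr97}, and it also appears in the last section of \cite{MP12}. Sections
2--4 use no forcing. Section 5 depends on a theorem of Kamburelis, which we prove
in section 6 in the form we need.

\sect{Measures and null sets}

By the Tietze theorem, a compact space is large if and only if one of its closed
subspaces maps continuously onto $\cube$. In particular, a compact space with a
large closed subspace or a large continuous image is large. A zero-dimensional
compact space is large if and only if it has an uncountable independent family
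of clopen sets.

For a partial function $\sigma$ from $\omega_1$ to $2$ we put
$[\sigma]=\{x\in\cube:\sigma\sub x\}$. If uncountably many coordinates lie
outside the domain of $\sigma$, then $[\sigma]$ is a copy of $\cube$, and we call
it an {\em uncountable face}. We shall use the facts that every null set is
contained in a null Baire set and that a Baire set is determined by countably
many coordinates.

\begin{lem}\label{caliber}
Let $H$ be a large compact space and, for $\alpha<\omega_1$, let $\FF_\alpha$ be
a countable cover of $H$ by closed subsets. Then there are an uncountable set
$T\sub\omega_1$ and sets $F_\alpha\in\FF_\alpha$, $\alpha\in T$, such that
$\bigcap_{\alpha\in T}F_\alpha$ is large.
\end{lem}

\begin{pf}
Take a closed set $H_0\sub H$ and an irreducible continuous surjection
$\pi:H_0\to\cube$. By the Baire theorem, some $F_\alpha\in\FF_\alpha$ contains a
nonempty relatively open subset of $H_0$. By irreducibility, $F_\alpha$ contains
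the preimage of $[\sigma_\alpha]$ for some finite $\sigma_\alpha$.

Choose an uncountable set of indices for which the domains of the
$\sigma_\alpha$ have the same size and form a $\Delta$-system, and the
$\sigma_\alpha$ agree on its root. Split this set into two uncountable parts and
let $T$ be one of them. Then $\sigma=\bigcup_{\alpha\in T}\sigma_\alpha$ is a
function and $[\sigma]$ is an uncountable face. Its preimage under $\pi$ is large
and is contained in $F_\alpha$ for every $\alpha\in T$.
\end{pf}

In particular, if a large space is covered by countably many closed sets, then
one of them is large. The lemma also turns (N) into a version of Lusin's theorem.

\begin{lem}\label{lusin}
Assume {\rm (N)}. For $\alpha<\omega_1$, let $N_\alpha$ be a null set and let
$g_\alpha:\cube\to\er$ be a Baire function. Then there is a large compact set
which misses every $N_\alpha$ and on which every $g_\alpha$ is continuous.
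\end{lem}

\begin{pf}
By Lusin's theorem, for each $\alpha$ there is a countable family $\FF_\alpha$ of
compact sets with conull union, such that all $g_\beta$ with $\beta\le\alpha$ are
continuous on every member of $\FF_\alpha$. By (N) there is a large compact set
$H$ which misses every $N_\alpha$ and is covered by every $\FF_\alpha$. Apply
Lemma \ref{caliber} to the traces of these families on $H$. The resulting
intersection is as required, because $T$ is unbounded in $\omega_1$.
\end{pf}

\begin{thm}\label{NtoH}
{\rm (N)} implies {\rm (H)}.
\end{thm}

\begin{pf}
Let $\mu$ be a measure of uncountable type on $K$. Since $C(K)$ is dense in
$L_1(\mu)$, there are $\eps>0$ and continuous functions $f_\alpha:K\to[0,1]$,
$\alpha<\omega_1$, at mutual distance at least $\eps$ in $L_1(\mu)$. Their
diagonal maps $K$ onto a compact subset $L$ of $Q=[0,1]^{\omega_1}$. It is enough
to prove that $L$ is large.

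The image of $\mu$ has type exactly $\omega_1$. By Maharam's theorem, it has a
normalized restriction $\nu$ whose measure algebra admits a measure-preserving
isomorphism $\Phi$ onto the measure algebra of $\lambda$. We regard $\nu$ as a
measure on $Q$ with $\nu(L)=1$.

Let $g_\alpha:\cube\to[0,1]$ be a Baire function corresponding under $\Phi$ to
the $\alpha$-th coordinate function on $Q$, and put
$\theta=(g_\alpha)_{\alpha<\omega_1}:\cube\to Q$. The coordinate functions
generate the Baire $\sigma$-algebra of $Q$. Hence, for every Baire set $B\sub Q$,
the set $\theta^{-1}[B]$ represents the image under $\Phi$ of the class of $B$.
This has two consequences.

First, the Baire set $L_\alpha=\{t\in Q: t_{|\alpha}\in L_{|\alpha}\}$ contains
$L$, so $\theta^{-1}[L_\alpha]$ is conull for each $\alpha<\omega_1$. Second,
every element of the measure algebra of $\nu$ is represented by a Baire set, so
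for each $\xi<\omega_1$ there is a Baire set $B_\xi\sub Q$ such that
\[\theta^{-1}[B_\xi]\btu\{x: x(\xi)=1\}\]
is null.

Lemma \ref{lusin} gives a large compact set $H$ which avoids all these
$\omega_1$ exceptional sets and on which $\theta$ is continuous. We have
$\theta[H]\sub\bigcap_\alpha L_\alpha=L$. Moreover $\theta$ is one-to-one on $H$,
since for $x\in H$ we have $x(\xi)=1$ exactly when $\theta(x)\in B_\xi$. Thus $L$
contains a copy of $H$.
\end{pf}

For the converse we adapt the constructions of \cite{Ha78}, \cite{Ku81} and
\cite{Pl97}, in which each new coordinate is split over a closed set avoiding
earlier null sets. Condition (b) below allows us to carry a whole independent
family back to $\cube$.

\begin{thm}\label{HtoN}
{\rm (H)} implies {\rm (N)}.
\end{thm}

\begin{pf}
Let $N_\alpha$, $\alpha<\omega_1$, be null Baire sets.
\medskip

\noindent{\bf (1)} By recursion on $\xi<\omega_1$ we choose pairwise disjoint
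compact sets $Z_{\xi,n}\sub\cube$, $n<\omega$, which are determined by
coordinates in $\xi$, have conull union, and satisfy:
\begin{itemize}
\item[(a)] $Z_{\xi,n}\cap N_\alpha=\emptyset$ if $\alpha<\xi$ and $N_\alpha$ is
determined by coordinates in $\xi$;
\item[(b)] for each $\eta<\xi$, the set $Z_{\xi,n}$ is covered by finitely many
of the sets $Z_{\eta,m}$, $m<\omega$.
\end{itemize}
At stage $\xi$ we may work in the metrizable space $2^\xi$. Remove from it the
sets $N_\alpha$ named in (a) and the complements of $\bigcup_m Z_{\eta,m}$ for
$\eta<\xi$. On the remaining conull Borel set let $k_\eta(x)$ be the unique $m$
with $x\in Z_{\eta,m}$. Repeated use of Lusin's theorem gives disjoint compact
subsets with conull union, on each of which all $k_\eta$ are continuous and hence
bounded. These are the required sets.
\medskip

\noindent{\bf (2)} Consider the compact sets
\[A_{\xi,n}=\{x\in Z_{\xi,n}: x(\xi)=1\}.\]
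Let $\alg$ be the algebra of subsets of $\cube$ that they generate, and let
$\alg_\gamma$ be generated by those with $\xi<\gamma$. If $E$ is a finite union
of sets $A_{\xi,n}$ with $\xi\ge\gamma$, then
\begin{itemize}
\item[$(*)$] every member of $\alg_\gamma$ has a relatively clopen trace on $E$.
\end{itemize}
Indeed, for $\eta<\gamma$ the set $E$ is covered by finitely many of the disjoint
closed sets $Z_{\eta,m}$, so each $A_{\eta,m}\cap E$ is clopen in $E$.

The restriction of $\lambda$ to $\alg$ induces a measure on the Stone space $K$
of $\alg$. For each $\xi$, some finite union of the sets $A_{\xi,n}$ differs from
$\{x:x(\xi)=1\}$ by a set of measure less than $1/8$. These unions are at mutual
distance at least $1/4$, so the measure on $K$ has uncountable type. By (H), $K$
is large. Hence $\alg$ contains an independent family
$\{B_\zeta:\zeta<\omega_1\}$.
\medskip

\noindent{\bf (3) Claim.} We may assume that
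$B_\zeta\sub E_\zeta=\bigcup_{i\in s_\zeta}A_i$, where the sets
$s_\zeta\sub\omega_1\times\omega$ are finite and pairwise disjoint.
\medskip

Let $B_\zeta$ belong to the algebra generated by the $A_i$ with $i\in t_\zeta$,
where $t_\zeta$ is finite. We can assume that the $t_\zeta$ form a
$\Delta$-system with root $r$. Outside $\bigcup_{i\in t_\zeta\sm r}A_i$, the set
$B_\zeta$ coincides with a member of the finite algebra generated by
$\{A_i:i\in r\}$, and we can assume that this member does not depend on $\zeta$.
Then
\[B_\zeta\btu B_{\zeta'}\sub\bigcup\{A_i: i\in(t_\zeta\cup t_{\zeta'})\sm r\}.\]
Split the indices into disjoint pairs. The corresponding symmetric differences
are again independent, which proves the claim.
\medskip

\noindent{\bf (4)} Divide $\omega_1$ into two uncountable sets $T_0,T_1$ and put
$H=\bigcap_{\zeta\in T_0}E_\zeta$. For every $\gamma<\omega_1$, all but countably
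many $s_\zeta$ are disjoint from $\gamma\times\omega$. So the compact set $H$
misses every $N_\alpha$ by (a), and every member of $\alg$ has a clopen trace on
$H$ by $(*)$.

Let $P$ be a finite intersection of sets $B_\zeta$ or their complements, taken
over distinct $\zeta\in T_1$. By $(*)$ there is $\zeta_0\in T_0$ such that
$P\cap E_{\zeta_0}$ is compact. For each finite $a\sub T_0$ containing $\zeta_0$
we have
\[P\cap\bigcap_{\zeta\in a}E_\zeta\supseteq P\cap\bigcap_{\zeta\in a}B_\zeta\neq\emptyset,\]
so $P\cap H\neq\emptyset$ by compactness. Therefore the sets $B_\zeta\cap H$,
$\zeta\in T_1$, are independent clopen subsets of $H$, and $H$ is large.
\end{pf}

\sect{Parameterized coordinates}

We now look for uncountable faces avoiding given null sets. In this section
`almost all $n$' means all but finitely many $n$.

Let $u_{\alpha,n}$, for $\alpha<\omega_1$ and $n<\omega$, be finite subsets of
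$\omega_1$. A {\em sieve} for this family is a pair of functions
$m:\omega_1\to\omega$ and $c:\omega_1\to D$, with $D$ countable, such that for
every $\alpha$ and almost all $n$
\begin{itemize}
\item[(i)] the set $v_{\alpha,n}=\{\xi\in u_{\alpha,n}: m(\xi)\le n\}$ has at
most $2^n$ elements;
\item[(ii)] $c$ is one-to-one on $u_{\alpha,n}\sm v_{\alpha,n}$.
\end{itemize}

We use Bartoszy\'nski's theorem (\cite{Ba84}, see also \cite[Section 2.3]{BJ95}):
if $\add(\NN)>\omega_1$, $D$ is countable and $f_\alpha:\omega\to D$ for
$\alpha<\omega_1$, then there are sets $\varphi(n)\sub D$ with
$|\varphi(n)|\le 2^n$ such that, for every $\alpha$, we have
$f_\alpha(n)\in\varphi(n)$ for almost all $n$. In particular, any $\omega_1$
functions from $\omega^\omega$ are then eventually dominated by a single
function, that is, $\mathfrak b>\omega_1$.

\begin{lem}\label{sieve}
If $\add(\NN)>\omega_1$ then every family $(u_{\alpha,n})$ as above has a sieve.
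\end{lem}

\begin{pf}
Parameterize $\omega_1$ by distinct points $t_\xi$ of the Cantor set $2^\omega$.
Let $l_\alpha(n)$ be so large that the points $t_\xi$, $\xi\in u_{\alpha,n}$,
have distinct restrictions to $l_\alpha(n)$. Choose an increasing function $l$
that eventually dominates every $l_\alpha$.

Apply Bartoszy\'nski's theorem to the functions $n\mapsto t_\xi|l(n)$, which
take values in $D=2^{<\omega}$. For the resulting $\varphi$, the compact sets
\[P_k=\{t\in 2^\omega:\ t|l(n)\in\varphi(n)\mbox{ for all } n\ge k\}\]
increase with $k$ and cover all the points $t_\xi$. Put
\[m(\xi)=\min\{k: t_\xi\in P_k\},\qquad c(\xi)=t_\xi|l(m(\xi)).\]
Suppose that $l(n)\ge l_\alpha(n)$. Then $\xi\mapsto t_\xi|l(n)$ is one-to-one on
$u_{\alpha,n}$. It maps $v_{\alpha,n}$ into $\varphi(n)$, which gives (i). If
$m(\xi)>n$ then $c(\xi)$ extends $t_\xi|l(n)$, which gives (ii).
\end{pf}

Recall that $\cov(\NN)>\omega_1$ means that $2^\omega$ is not covered by
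$\omega_1$ sets of product measure zero. This follows from $\add(\NN)>\omega_1$.

\begin{thm}\label{face}
Suppose that $\cov(\NN)>\omega_1$ and that every family $(u_{\alpha,n})$ has a
sieve. Then the complement of the union of any $\omega_1$ null subsets of $\cube$
contains an uncountable face.
\end{thm}

\begin{pf}
Let $N_\alpha$, $\alpha<\omega_1$, be null. There are clopen sets $C_{\alpha,n}$
such that
\[\lambda(C_{\alpha,n})\le 2^{-n-2^n},\qquad
N_\alpha\sub\bigcap_{k}\bigcup_{n\ge k}C_{\alpha,n}.\]
To find them, take a sequence of clopen sets with small total measure that covers
each point of $N_\alpha$ infinitely often, and group its terms into sufficiently
long consecutive finite blocks. Let $C_{\alpha,n}$ be determined by coordinates
in the finite set $u_{\alpha,n}$, and let $(m,c)$ be a sieve for these sets.

Denote by $C^*_{\alpha,n}$ the set of points which agree with some point of
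$C_{\alpha,n}$ outside $v_{\alpha,n}$. It is determined by coordinates in
$u_{\alpha,n}\sm v_{\alpha,n}$ and is a union of $2^{|v_{\alpha,n}|}$ translates
of $C_{\alpha,n}$. By (i), $\lambda(C^*_{\alpha,n})\le 2^{-n}$ for almost all
$n$.

Give $2^D$ the product measure, and for $z\in 2^D$ consider the point
$z\circ c\in\cube$. By (ii), for almost all $n$ its coordinates in
$u_{\alpha,n}\sm v_{\alpha,n}$ are independent and uniformly distributed, so that
$z\circ c\in C^*_{\alpha,n}$ with probability at most $2^{-n}$. By the
Borel--Cantelli lemma and $\cov(\NN)>\omega_1$, we can choose $z$ such that, for
every $\alpha$, the point $x=z\circ c$ lies outside $C^*_{\alpha,n}$ for almost
all $n$.

Fix $k$ for which $J=\{\xi: m(\xi)\le k\}$ is uncountable, and let $y$ agree with
$x$ outside $J$. For $n\ge k$ we have $J\cap u_{\alpha,n}\sub v_{\alpha,n}$, so
$y$ and $x$ agree on $u_{\alpha,n}\sm v_{\alpha,n}$. Hence
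$y\notin C^*_{\alpha,n}$ for almost all $n$, and $y\notin N_\alpha$. The points
$y$ of this kind form the required face.
\end{pf}

A countably infinite set of free coordinates is easier to obtain. The next lemma
is a version for $\cube$ of an observation of Bartoszy\'nski and Judah
\cite{BJ90} on perfect sets of random reals.

\begin{lem}\label{cantor}
If $\mathfrak b>\omega_1$ and $\cube$ is not the union of $\omega_1$ null sets,
then the complement of the union of any $\omega_1$ null sets contains a copy of
$2^\omega$.
\end{lem}

\begin{pf}
Take $C_{\alpha,n}$ and $u_{\alpha,n}$ as in the preceding proof. Choose
$J=\{j_0<j_1<\ldots\}\sub\omega$ such that, for every $\alpha$, we have
$u_{\alpha,n}\cap\omega\sub j_n$ for almost all $n$. For these $n$ we get
$|J\cap u_{\alpha,n}|\le n$, so the set $C'_{\alpha,n}$ of points agreeing with a
point of $C_{\alpha,n}$ outside $J$ has measure at most $2^{-n}$. There is $x$
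which, for every $\alpha$, belongs to only finitely many $C'_{\alpha,n}$. The
points agreeing with $x$ outside $J$ form a copy of $2^\omega$ that misses every
$N_\alpha$.
\end{pf}

\sect{Applications to the problems of Haydon and Pe\l czy\'nski}

For the statement about Banach spaces we need the following theorem of Talagrand
\cite{Ta81}. A real Banach space $E$ contains an isomorphic copy of
$\ell_1(\omega_1)$ if and only if the ball $B_{E^*}$ is large in its weak$^*$
topology, and $C(K)$ contains such a copy if and only if $K$ is large. The
equivalence of (i) and (iv) below is a routine consequence of it, included for
completeness.

\begin{thm}\label{main}
The following are equivalent.
\begin{itemize}
\item[(i)] Every compact space carrying a measure of uncountable type maps
continuously onto $[0,1]^{\omega_1}$.
\item[(ii)] The complement of the union of any $\omega_1$ null subsets of $\cube$
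contains a large compact set.
\item[(iii)] For any compact sets $L_\alpha\sub\cube$, $\alpha<\omega_1$, of
positive measure there is an uncountable $T\sub\omega_1$ such that
$\bigcap_{\alpha\in T}L_\alpha$ is large.
\item[(iv)] Every Banach space whose dual contains an isomorphic copy of
$L_1(\lambda)$ contains an isomorphic copy of $\ell_1(\omega_1)$.
\end{itemize}
\end{thm}

\begin{pf}
Conditions (i) and (ii) are equivalent by Theorems \ref{NtoH} and \ref{HtoN}.
\medskip

\noindent{\bf (iii)$\Rightarrow$(ii).} Given null sets $N_\alpha$, apply (iii) to
compact sets $L_\alpha$ of positive measure disjoint from
$\bigcup_{\beta\le\alpha}N_\beta$.
\medskip

\noindent{\bf (ii)$\Rightarrow$(iii).} For each $\alpha$ choose a countable set
$T_\alpha\sub\omega_1\sm\alpha$ for which
$U_\alpha=\bigcup_{\beta\in T_\alpha}L_\beta$ has the largest possible measure.
The sets $U_\alpha$ decrease modulo null sets, so their measures are constant
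from some $\alpha_0$ on. Put $F=L_\beta$ for some $\beta\in T_{\alpha_0}$. Then
$F\sm U_\alpha$ is null for every $\alpha$.

By the zero--one law, countably many translates $F+y_n$ have conull union. By
(ii), this union contains a large compact set $H$ that misses all the sets
$(F\sm U_\alpha)+y_n$. By Lemma \ref{caliber}, $H\cap(F+y_n)$ is large for some
$n$. Its translate $(H+y_n)\cap F$ is covered by
$\{L_\beta:\beta\in T_\alpha\}$ for every $\alpha$. Another application of Lemma
\ref{caliber} gives indices $\beta(\alpha)\ge\alpha$, for uncountably many
$\alpha$, such that the sets $L_{\beta(\alpha)}$ have a large intersection.
\medskip

\noindent{\bf (iv)$\Rightarrow$(i).} If $\mu$ is a measure of uncountable type on
$K$, then $L_1(\lambda)$ embeds into $L_1(\mu)\sub C(K)^*$ by Maharam's theorem.
So $C(K)$ contains $\ell_1(\omega_1)$, and $K$ is large by Talagrand's theorem.
\medskip

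\noindent{\bf (i)$\Rightarrow$(iv).} Let $R:L_1(\lambda)\to E^*$ be an isomorphic
embedding of norm one. Define $S:E\to L_\infty(\lambda)$ by
\[\int f\cdot Se\;d\lambda=(Rf)(e),\qquad f\in L_1(\lambda),\ e\in E.\]
Identify $L_\infty(\lambda)$ with $C(\Omega)$, where $\Omega$ is the Stone space
of the measure algebra, and regard $\lambda$ as a measure on $\Omega$. The formula
$j(w)(e)=(Se)(w)$ defines a continuous map $j:\Omega\to B_{E^*}$. Let $\mu$ be
the image of $\lambda$ under $j$.

If $\mu$ had countable type, then $S[E]$ would be separable in the norm of
$L_1(\lambda)$, so all its elements would depend on one countable set of
coordinates. For $\xi$ outside that set, the function $f(x)=(-1)^{x(\xi)}$ would
satisfy $Rf=0$, which is impossible. Hence $B_{E^*}$ is large by (i), and
Talagrand's theorem applies.
\end{pf}

A large space contains a perfect set, so the failures of (H) recalled in (1) and
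(2) are special cases of Theorem \ref{main}. In the positive direction we get the
announced improvement of Fremlin's theorem.

\begin{thm}\label{addn}
If $\add(\NN)>\omega_1$ then conditions (i)--(iv) of Theorem \ref{main} hold. In
particular, every measure on a compact space of countable tightness is then of
countable type.
\end{thm}

\begin{pf}
Lemma \ref{sieve} and Theorem \ref{face} give (ii). Countable tightness passes
from a compact space to its continuous images, and $[0,1]^{\omega_1}$ does not
have it.
\end{pf}

\sect{Haydon's property in forcing extensions}

We refer to \cite{BJ95} for Cicho\'n's diagram and for standard facts about
finite support iterations and random reals. The following result is proved in
section 6.

\begin{thm}[Kamburelis \cite{Ka89}]\label{kamb}
Let $\mathbb P$ be a finite support iteration of length less than $\con^+$ in
which each iterand is forced to be $\sigma$-centered or to be the measure algebra
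of a probability space. Then the regular open algebra of $\mathbb P$ carries a
strictly positive finitely additive probability measure.
\end{thm}

A nonempty closed set $H\sub\cube$ is determined by its {\em traces}
$H_{|I}\sub 2^I$, where $I\sub\omega_1$ is finite. Call $\xi$ a {\em splitting
level} of $H$ if $H_{|I\cup\{\xi\}}$ has more elements than $H_{|I}$ for every
finite $I\sub\xi$. The first coordinate at which two points of $H$ differ is a
splitting level, so a nonmetrizable $H$ has uncountably many of them. If a finite
set $I$ contains $k$ splitting levels, then $H_{|I}$ has at least $k$ elements.

A sequence $(S_n)_{n\ge1}$ of clopen subsets of $\cube$ is {\em small} if
$\lambda(S_n)\le 2^{-n}$ for all $n$. Clopen sets are coded by finite objects, and
we identify them across models.

The next lemma is related to Kamburelis's result that such algebras preserve the
measure structure of the ground model \cite{Ka89}, and to the argument of Dow and
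Fremlin \cite{DF07} for random reals. Uncountability of the set of splitting
levels makes up for the lack of countable additivity.

\begin{lem}\label{hit}
Let $\algb$ be a complete Boolean algebra with a strictly positive finitely
additive probability measure $\nu$. In a generic extension by $\algb$, every
closed set $H\sub\cube$ with uncountably many splitting levels meets infinitely
many terms of some small sequence from the ground model.
\end{lem}

\begin{pf}
We may assume that the name $\dot H$ has the stated property with Boolean value
$1$. For a finite $I\sub\omega_1$ put
\[b(I,k)=\bv{\dot H_{|I}\mbox{ has at least $k$ elements}};\]
this value increases with $I$.
\medskip

\noindent{\bf (1)} Let $k_n=2n4^n$. Choose a finite set $I_n$ such that
$b_n=b(I_n,k_n)$ satisfies
\[\nu(b_n)\ge\sup_I\nu(b(I,k_n))-2^{-n}.\]
Form a random subset $S$ of $2^{I_n}$ by taking each point independently with
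probability $4^{-n}$, and regard $S$ as a clopen subset of $\cube$. The expected
value of $\lambda(S)$ is $4^{-n}$. The finitely many possible values of
$\dot H_{|I_n}$ partition the unit of $\algb$, so the expected value of
$\nu(b_n\wedge\bv{\dot H\cap S=\emptyset})$ is at most
\[(1-4^{-n})^{k_n}\le e^{-2n}\le 4^{-n}.\]
Thus for every $n\ge1$ there is $S_n$ with
\[\lambda(S_n)+\nu(b_n\wedge\bv{\dot H\cap S_n=\emptyset})\le 2^{-n}.\]
In particular, the sequence $(S_n)$ is small.
\medskip

\noindent{\bf (2)} Fix a nonzero $p\in\algb$. The element
$a_\xi=p\wedge\bv{\xi\mbox{ is a splitting level of }\dot H}$ is nonzero for
uncountably many $\xi$. Hence there is $\eps>0$ such that $\nu(a_\xi)\ge\eps$ for
infinitely many $\xi$.

Given $n$, let $I$ consist of $M\ge 2k_n/\eps$ such ordinals. Let $a$ be the
supremum of all meets of $k_n$ of the elements $a_\xi$, taken over distinct
$\xi\in I$. Then $a\le p\wedge b(I,k_n)$ and
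\[M\eps\le\sum_{\xi\in I}\nu(a_\xi)\le M\nu(a)+k_n,\]
so $\nu(a)\ge\eps/2$. Both $a$ and $b_n$ lie below $b(I\cup I_n,k_n)$, whose
measure exceeds $\nu(b_n)$ by at most $2^{-n}$. It follows that
$\nu(p\wedge b_n)\ge\eps/2-2^{-n}$, and by (1)
\[\nu(p\wedge\bv{\dot H\cap S_n\neq\emptyset})\ge\eps/2-2^{1-n}.\]
The right-hand side is positive for large $n$. So no nonzero $p$ forces $\dot H$
to miss all $S_n$ from a fixed index on.
\end{pf}

\begin{cor}\label{fail}
Let $V$ satisfy CH and let $W$ be a ccc generic extension of $V$. Suppose that,
for every closed set $H\sub\cube$ in $W$, the family of traces of $H$ belongs to
an intermediate model obtained from $V$ by forcing with an algebra as in Lemma
\ref{hit}. Then {\rm (H)} fails in $W$.
\end{cor}

\begin{pf}
There are only $\omega_1$ small sequences in $V$. Work in $W$. For each such
sequence $S=(S_n)$, let $N_S$ be the null set of points that belong to infinitely
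many $S_n$. For $x\notin N_S$ let $g_S(x)$ be the least $k$ such that
$x\notin S_n$ for all $n\ge k$, and put $g_S=0$ on $N_S$.

Suppose that (H) holds. By Theorem \ref{HtoN} and Lemma \ref{lusin}, there is a
large compact set $H$ which misses every $N_S$ and on which every $g_S$ is
continuous, hence bounded. So $H$ meets only finitely many terms of each small
sequence from $V$. Also, $H$ has uncountably many splitting levels. Both
properties depend only on the traces of $H$, so they hold for the closed set with
the same traces in the intermediate model. This contradicts Lemma \ref{hit}.
\end{pf}

\begin{thm}\label{modelA}
It is relatively consistent with ZFC that {\rm (H)} fails while
$\con=\omega_2$, Martin's axiom holds for $\sigma$-centered posets, and the
complement of the union of any $\omega_1$ null subsets of $\cube$ contains a copy
of $2^\omega$. In such a model every cardinal of Cicho\'n's diagram other than
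$\add(\NN)$ equals $\con$.
\end{thm}

\begin{pf}
Let $V$ satisfy GCH and let $G$ be generic for a finite support iteration
$(\mathbb P_\gamma)_{\gamma\le\omega_2}$ of the following kind. At cofinally many
stages we force with the measure algebra of $\lambda$. At the other stages we
force with $\sigma$-centered posets of size at most $\omega_1$, using the usual
bookkeeping. In $V[G]$ we have $\con=\omega_2$ and Martin's axiom for
$\sigma$-centered posets. Hence the additivity of category, and with it
$\mathfrak b$, equals $\omega_2$.

Every subset of a ground model set of size $\omega_1$ belongs to some
$V[G_\gamma]$ with $\gamma<\omega_2$. This applies to the traces of a closed set,
so (H) fails by Theorem \ref{kamb} and Corollary \ref{fail}. It also applies to
the codes of $\omega_1$ null Baire sets, and a point of $\cube$ added at a later
measure algebra stage avoids these sets. Lemma \ref{cantor} now provides the
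copies of $2^\omega$.

Finally, a cover of $2^\omega$ by null sets lifts to a cover of $\cube$ by null
sets, so $\cov(\NN)=\omega_2$. Every cardinal of the diagram other than
$\add(\NN)$ is at least $\cov(\NN)$ or at least the additivity of category.
\end{pf}

On the other hand, $\add(\NN)>\omega_1$ is not necessary for (H).

\begin{thm}\label{modelB}
The equalities $\non(\NN)=\omega_1$ and
$\mathfrak b=\cov(\NN)=\con=\omega_2$, which determine all the cardinals of
Cicho\'n's diagram, are relatively consistent both with {\rm (H)} and with its
negation.
\end{thm}

\begin{pf}
The equalities hold after forcing with the measure algebra of $2^{\omega_2}$ over
any model of $\mathfrak b=\con=\omega_2$. We make two choices of that model.
\medskip

\noindent{\bf (1)} Start with a model of Martin's axiom and $\con=\omega_2$. Let
$\dot u_{\alpha,n}$ be names for finite subsets of $\omega_1$. In the ground model
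choose finite sets $w_{\alpha,n}$ such that
$\bv{\dot u_{\alpha,n}\sub w_{\alpha,n}}$ has measure at least $1-2^{-n}$. By the
Borel--Cantelli lemma it is forced that, for every $\alpha$, this inclusion holds
for almost all $n$. Lemma \ref{sieve} gives a sieve for $(w_{\alpha,n})$ in the
ground model, and it is forced to be a sieve for $(\dot u_{\alpha,n})$. Therefore
(H) holds in the extension by Theorems \ref{face} and \ref{NtoH}.
\medskip

\noindent{\bf (2)} Start with the model $V[G]$ from the proof of Theorem
\ref{modelA}, and let $r\in 2^{\omega_2}$ be random over it. The traces of a
closed set in $V[G][r]$ are decided by the membership of $r$ in $\omega_1$ Baire
subsets of $2^{\omega_2}$, indexed in $V[G]$. For some $\gamma,\delta<\omega_2$,
this indexed family is coded in $V[G_\gamma]$ and its members are determined by
coordinates in $\delta$. So the family of traces belongs to
$V[G_\gamma][r_{|\delta}]$. Since $r_{|\delta}$ is random over $V[G_\gamma]$, this
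model is an extension of $V$ by an iteration covered by Theorem \ref{kamb}. By
Corollary \ref{fail}, (H) fails in $V[G][r]$.
\end{pf}

\sect{Appendix: Proof of Theorem \ref{kamb}}

Say that a subset $Q$ of a poset has {\em intersection number at least $\eps$}
if, for any $p_1,\ldots,p_k\in Q$ and any weights $w_i\ge0$, there is
$I\sub\{1,\ldots,k\}$ such that the $p_i$, $i\in I$, have a common extension and
\[\sum_{i\in I}w_i\ge\eps\sum_{i\le k}w_i.\]
By Kelley's theorem \cite{Ke59}, a Boolean algebra carries a strictly positive
finitely additive probability measure if it has a dense subset which is a
countable union of sets of positive intersection number.

A centered set has intersection number $1$. In a measure algebra, the elements of
measure at least $1/j$ form a set of intersection number at least $1/j$, as one
sees by integrating $\sum_i w_i\chi_{p_i}$. So the $\beta$-th iterand is forced to
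be a union of sets $\dot Q_{\beta,j}$, $j\ge1$, where $\dot Q_{\beta,j}$ has
intersection number at least $1/j$.

Let $\gamma$ be the length of the iteration. For
$\tau:\gamma\to\{1,2,\ldots\}$, let $D_\tau$ consist of the conditions $p$ such
that
\[p_{|\beta}\Vdash p(\beta)\in\dot Q_{\beta,\tau(\beta)}
\quad\mbox{for every }\beta\in\supp p.\]
Induction on the length of the iteration shows that the union of all $D_\tau$ is
dense. Since $|\gamma|\le\con$, the product $\omega^\gamma$ is separable. As
supports are finite, countably many of the sets $D_\tau$ have the same union as
all of them. Fix $\tau$, and for $p\in D_\tau$ put
\[e(p)=\prod_{\beta\in\supp p}1/\tau(\beta).\]
By the following lemma, the set $\{p\in D_\tau: e(p)\ge1/j\}$ has intersection
number at least $1/j$. Kelley's theorem then completes the proof.

\begin{lem}
For any $p_1,\ldots,p_k\in D_\tau$ and weights $w_i\ge0$ there is $I$ such that
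the $p_i$, $i\in I$, have a common extension and
$\sum_{i\in I}w_i\ge\sum_{i\le k}e(p_i)w_i$.
\end{lem}

\begin{pf}
We use induction on the size of the union of the supports; the case of the empty
union is trivial. Let $\beta$ be the largest element of that union and let
$A=\{i:\beta\in\supp p_i\}$. Put $w'_i=w_i/\tau(\beta)$ for $i\in A$ and
$w'_i=w_i$ otherwise. The inductive hypothesis, applied to the restrictions
$p_i|\beta$, gives a set $I'$ and a condition $q\in\mathbb P_\beta$ extending
$p_i|\beta$ for all $i\in I'$, such that
\[\sum_{i\in I'}w'_i\ge\sum_{i\le k}e(p_i|\beta)w'_i=\sum_{i\le k}e(p_i)w_i.\]
The condition $q$ forces that $p_i(\beta)\in\dot Q_{\beta,\tau(\beta)}$ for
$i\in I'\cap A$. Hence there are an extension of $q$ and a set
$I''\sub I'\cap A$ such that this extension forces the $p_i(\beta)$, $i\in I''$,
to have a common extension, and
\[\sum_{i\in I''}w_i\ge\frac1{\tau(\beta)}\sum_{i\in I'\cap A}w_i=\sum_{i\in I'\cap A}w'_i.\]
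The set $I=(I'\sm A)\cup I''$ is as required.
\end{pf}

\end{document}
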